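\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ein}{\operatorname{Ein}}

\begin{document}

\title{The activation threshold of effector immune cells for tumor stochastic extinction: A martingale approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in the limit of small noise, the probability of tumor clearance in the Itik--Banks model of tumor, healthy and effector immune cells. Simulations have indicated that this probability grows with the activation rate $r_3$ of the effector cells. We first prove that the deterministic tumor persists for every $r_3$, and we compute the depth and the length of its first remission for large $r_3$. We then consider additive noise and the exact birth--death process with system size $N$. For a family of parameters containing the standard ones, we prove a closed formula for the clearance probability. It holds uniformly over all $r_3\ge 0$, chaotic values included, and up to almost exponentially long times. For the standard parameters and initial tumor density $x_0$, the outcome switches from tumor escape to clearance in a window of bounded width at $r_3\sim\log N/[4\log(1+x_0)]$. Clearance is thus decided by the first immune burst, and a smaller tumor needs a stronger activation than a larger one.
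\end{abstract}

\maketitle

\section{Introduction}

Extinction probabilities of nonlinear population models can rarely be written down, and each of the available approximations has its own range. Fluid limits \cite{Kurtz,Darling} describe large populations over bounded times, but not the loss of the last individuals. Large deviation and WKB methods \cite{FW,Assaf} describe rare escapes from an attractor. For extinction in the trough that follows a large oscillation, one matches a deterministic orbit to a simpler random process near the boundary. This idea was developed for epidemic fade-out \cite{Herwaarden,Meerson,Parsons}. When the growth rate of the rare population vanishes, the process near the boundary is a nonlinear diffusion that lives on the scale of $\sqrt N$ individuals. Such limits were studied by Foxall \cite{Foxall} and by Bansaye, Belmabrouk, Erny and Girel \cite{Bansaye}. The latter authors obtained the invasion probability of a one-type quasi-critical birth--death process.

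In cancer modeling, stochastic extinction has been examined in models of immunotherapy \cite{Baar,Kimmel} and through a Feller diffusion for residual disease under chemotherapy \cite{Bernal}. There are extinction criteria for environmental noise in a two-dimensional tumor--immune model \cite{Li}, and a geometric theory of deterministic relapse \cite{Lapuz} in the model of Kuznetsov et al.\ \cite{Kuznetsov}.

This article concerns the three-dimensional model of Itik and Banks \cite{Itik}, whose bifurcations and chaos have been studied in detail \cite{Letellier,Lopez,Galindo}. Sardany\'es et al.\ \cite{Sardanyes} added noise to homotopy series solutions of this model and varied the activation rate of the effector cells over $2.4\le r_3\le 15.5$. In their simulations the deterministic tumor always survived, whereas the noisy tumor was cleared more often as $r_3$ grew. Bashkirtseva et al.\ \cite{Bashkirtseva} later found, also numerically, that fluctuations of $r_3$ itself can lead to tumor dominance. To our knowledge, the effect reported in \cite{Sardanyes} has not been proved, and neither the location nor the shape of the transition is known. The one-dimensional theory does not give them. One must also find the state in which the three-dimensional system reaches the boundary, and exclude extinction during the later, possibly chaotic, oscillations.

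We solve both problems. A Lyapunov function valid for all $r_3$ controls the oscillations without any knowledge of the attractor. An approximate first integral gives the depth of the first trough, including its prefactor (Theorem~\ref{thm:det}). With martingale estimates, we show that the activation needed for clearance is logarithmic in the noise level (Theorem~\ref{thm:order}). Our main result, Theorem~\ref{thm:law}, gives the limiting clearance probability as a function of $r_3$, of the other parameters and of the initial condition.

\section{Cancer mathematical model}

Let $x$, $y$ and $z$ be the scaled densities of tumor, healthy and effector cells. The model \cite{Itik} is
\begin{align}
\dot x&=x-x(x+a_{12}y+a_{13}z),\label{m1}\\
\dot y&=r_2y-y(r_2y+a_{21}x),\label{m2}\\
\dot z&=\frac{r_3xz}{x+k_3}-z(a_{31}x+d_3).\label{m3}
\end{align}
The $i$th right-hand side is written as $f_i=f_i^+-f_i^-$, a birth term minus a death term. The standard values \cite{Itik,Sardanyes} are $a_{12}=1$, $a_{13}=2.5$, $r_2=0.6$, $a_{21}=1.5$, $k_3=1$, $a_{31}=0.2$ and $d_3=0.5$.

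We let $r_3\ge0$ vary, and fix arbitrary positive values of the other parameters with
\[
a_{12}\le 1,\qquad a_{21}>r_2 .
\]
These conditions say that the tumor outcompetes the healthy tissue when there are no effector cells. They hold for the standard values and for those of \cite{Lopez,Bashkirtseva}. (If $a_{12}>1$, the healthy state $(0,1,0)$ is an attractor and clearance can occur without noise.) We abbreviate
\[
r=r_3,\quad b=a_{13},\quad \rho=r_2,\quad \alpha=a_{31},\quad d=d_3,\quad k=k_3,\quad
\kappa=\frac{a_{21}}{r_2}-1>0,\quad \lambda=1-a_{12}\in[0,1).
\]
With $g=x/(x+k)$ and $h=1-x-y$, the vector field becomes
\[
f_1=x(h+\lambda y-bz),\qquad f_2=\rho y(h-\kappa x),\qquad f_3=z(rg-\alpha x-d).
\]
The initial condition $(x_0,y_0,z_0)\in(0,\infty)^3$ is fixed. We consider two stochastic versions of the model.

\textit{Model A (additive noise).} For independent Brownian motions $B_1$ and $B_3$,
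\[
\dd x=f_1\,\dd t+\ep\,\dd B_1,\qquad \dd y=f_2\,\dd t,\qquad \dd z=f_3\,\dd t+\ep\,\dd B_3,
\]
and a population that reaches zero stays there. This is the white-noise form of the scheme in \cite{Sardanyes}. Their increments, uniform on $(-\sigma\Delta t,\sigma\Delta t)$ in each step $\Delta t$, have the variance given by $\ep^2=\sigma^2\Delta t/3$.

\textit{Model B (birth--death process).} The densities are cell numbers divided by $N$. The $i$th density jumps by $\pm1/N$ at rate $Nf_i^\pm$, and the initial densities are rounded up to multiples of $1/N$. Here we set $\ep^2=2/N$.

Neither process explodes, because the per capita growth rates are bounded above. Near $(0,1,0)$ the tumor noise has variance close to $\ep^2x^p$ per unit time, where $p=0$ in Model A and $p=1$ in Model B. We put
\begin{equation}
q=3-p,\qquad \ell=\ep^{2/q},\qquad \Lambda=\log(1/\ell).\label{scales}
\end{equation}
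Thus $\ep\le\ell$ and $\ep^2\ell^p=\ell^3$. The jump size is $\eta=0$ in Model A and $\eta=\ep^2/2$ in Model B.

The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on $r$ or $\ep$. An event holds \textit{with high probability} (whp) if its probability tends to one as $\ep\to0$. We fix $\delta\in(0,1)$ and observe the system at any time $T=T(\ep)$ such that
\begin{equation}
\ell\,T\to\infty,\qquad \log T\le\ep^{\delta-2}.\label{horizon}
\end{equation}
In Model B this means $\sqrt N\ll T\le\exp[(N/2)^{1-\delta/2}]$.

\section{Martingale method}

We begin with general estimates and then construct the functions to which they will be applied. By Taylor's formula with integral remainder, the generator of either model is
\begin{equation}
\G F=f\cdot\nabla F+\frac12\sum_{i=1}^3v_i\,\overline{\partial_i^2F}.\label{gen}
\end{equation}
The bar is a weighted average over the points within distance $\eta$ along the $i$th axis. In Model A, $v=(\ep^2\mathbf 1_{x>0},\,0,\,\ep^2\mathbf 1_{z>0})$. In Model B, $v_i=\ep^2(f_i^++f_i^-)/2$.

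Along the process, $F-\int\G F\,\dd t$ is a local martingale. Its predictable quadratic variation grows at rate at most $\sum_iv_i\sup(\partial_iF)^2$, with suprema over the same points. We use three standard consequences for a function $F\ge0$ with initial value $F_0$, up to the exit time $\tau$ from a region:
\begin{itemize}
\item if $\G F\le\mu$ in the region, with $\mu\ge0$, then $F$ reaches a level $H$ by time $t\wedge\tau$ with probability at most $(F_0+\mu t)/H$;
\item if $\G F\le-\mu<0$, then $\EE\tau\le F_0/\mu$;
\item if $\G F\le\mu F$, with $\mu$ real, then $e^{-\mu t}F$ stopped at $\tau$ is a supermartingale.
\end{itemize}

We also use the following \textit{absorption property}. If $x$ or $z$ is at most $\ep^3$, and its per capita growth rate stays at most $1$, then whp it is zero one time unit later. In Model B this holds because $\ep^3<\eta$. In Model A, until absorption, $e^{-t}$ times the density is at most $\ep^3+\ep\int_0^te^{-u}\dd B_i(u)$, and whp this bound becomes negative before $t=1$.

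The first lemma is a version of the classical exponential martingale bound \cite{FW,Darling} in which all the data may depend on $\ep$.

\begin{lemma}\label{lem:trap}
Let $R\to\infty$ with $R\le\ep^{-\delta/10}$, and let $1/R\le a\le H\le R$. Let $\tau$ be the exit time from a set $D$, and let $F\ge0$. Suppose that at each state of $D$ with $F\le2H$:
\begin{enumerate}
\item[(i)] $|f\cdot\nabla F|\le R$, and $f\cdot\nabla F\le-1/R$ if $F\ge a$;
\item[(ii)] for each coordinate $i$ on which $F$ depends, $v_i\le\ep^2R$, and $F$ is smooth with $|\partial_iF|,|\partial_i^2F|\le R$ within distance $\eta$ of the state.
\end{enumerate}
Then whp, uniformly over initial states with $F\le H$, we have $F<2H$ for all $t\le T\wedge\tau$, and $F<2a$ for all $R^3\le t\le T\wedge\tau$.
\end{lemma}

\begin{pf}
Put $\theta=\ep^{-2}R^{-6}$, so that $\theta\eta R\le1$. On $D\cap\{F\le2H\}$, Eq.~\eqref{gen} gives, for small $\ep$,
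\[
\G e^{\theta F}\le\theta e^{\theta F}\Big[f\cdot\nabla F+\tfrac{3e}{2}\ep^2R(\theta R^2+R)\Big]
\le\theta e^{\theta F}\Big[f\cdot\nabla F+\frac1{2R}\Big]\le2\theta Re^{\theta a}.
\]
Let $H'\in\{a,H\}$. Starting from $F\le H'$, the level $2H'$ is reached by time $T\wedge\tau$ with probability at most $(1+2\theta RT)e^{-\theta H'}$. This tends to zero by \eqref{horizon}, since $\theta H'\ge\ep^{-2+7\delta/10}$. The choice $H'=H$ proves the first claim.

Next, $\G F\le-1/(2R)$ on $D\cap\{a<F<2H\}$. The exit time from this set has mean at most $2RH\le2R^2$, so whp it is less than $R^3$. The strong Markov property and the choice $H'=a$ prove the second claim.
\end{pf}

We now turn to the cancer model. With Volterra's function $\varphi(u)=u-1-\log u$, define, for $x>0$ and $y,z\ge0$,
\[
W_0=\varphi(x)+\frac y\rho,\qquad W=d\,W_0+bz+2r\log(1+x/k).
\]
Differentiation gives
\begin{align}
f\cdot\nabla W_0&=-(h^2+\kappa xy)+(x-1)(\lambda y-bz),\label{W0}\\
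f\cdot\nabla W&=-d(h^2+\kappa xy)+d\lambda y(x-1)-(d+\alpha)bxz+rg\,(2h+2\lambda y-bz).\label{W}
\end{align}
By considering $y\ge1/2$ and $y<1/2$ separately, we see that
\begin{equation}
h^2+\kappa xy\ge c_0x\quad\text{for }x\le1/4,\qquad c_0=\min(\kappa/2,1/4).\label{coerc}
\end{equation}

\begin{lemma}\label{lem:lyap}
There are constants $c,C$, depending only on the fixed parameters, such that for every $r\ge0$
\[
f\cdot\nabla W\le-c\min(x,1)\qquad\text{wherever }W\ge C(1+r).
\]
\end{lemma}

\begin{pf}
Let $M=4/a_{12}\ge4$ and $x_r=c_1/(1+r)^2$, with $c_1\le1/4$ a small constant. We consider three regions.

Suppose $x\le x_r$. Then $2rg\le d/2$, so the terms of \eqref{W} containing $\lambda$ have a nonpositive sum. Also $2rgh\le dh^2/2+2r^2x^2/(dk^2)$. By \eqref{coerc},
\[
f\cdot\nabla W\le-\frac{dc_0}{2}x+\frac{2r^2x^2}{dk^2}\le-\frac{dc_0}4x .
\]

Suppose $x+y\ge M$. Then $h+\lambda y=1-x-a_{12}y<0$, $h^2\ge\frac9{16}(x+y)^2$ and $\lambda y(x-1)\le\frac14(x+y)^2$. Hence $f\cdot\nabla W\le-5d$.

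Suppose $x+y\le M$ and $bz\ge2M$. The last term of \eqref{W} is nonpositive, because $h+\lambda y\le1$. Hence $f\cdot\nabla W\le d\,x(y-bz)\le-dMx$.

At every other point $x\ge x_r$, $x+y\le M$ and $bz\le2M$, and therefore $W<C(1+r)$.
\end{pf}

The healthy cells recover whenever the tumor is small.

\begin{lemma}\label{lem:y}
Let $y$ start in a fixed compact subset of $(0,\infty)$, and let $\tau$ be the first time that $x>1/\Lambda$. Then whp $y$ stays in a fixed compact set $I\subset(0,\infty)$ up to time $T\wedge\tau$. For each fixed $a>0$, whp $|y-1|<a$ for all $\Lambda\le t\le T\wedge\tau$.
\end{lemma}

\begin{pf}
We have
\begin{equation}
f\cdot\nabla\varphi(y)=-\rho(1-y)^2+\rho(1+\kappa)x(1-y).\label{phiy}
\end{equation}
Apply Lemma~\ref{lem:trap} to $F=\varphi(y)$ and $D=\{x\le1/\Lambda\}$, with $R=\Lambda^{1/3}$ and constant levels.
\end{pf}

For the rest of this section let $a_{12}=1$. The variables
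\[
\xi=xy^{-1/\rho},\qquad U=\xi e^{-bz/d}
\]
satisfy
\begin{equation}
f\cdot\nabla\xi=\xi(\kappa x-bz),\qquad
f\cdot\nabla U=U\Big[\kappa x-\frac bd\,z\,(rg-\alpha x)\Big].\label{xiU}
\end{equation}
So $U$ is almost constant while the tumor is small. It predicts the tumor density that will remain once the effector cells have decayed and the healthy cells have recovered. To state its value after the first immune burst, put
\[
L=\log\Big(1+\frac{x_0}k\Big),\qquad\beta=\frac{x_0+y_0-1}{d},\qquad\Ein(L)=\int_0^L\frac{1-e^{-u}}u\,\dd u,
\]
and define
\begin{equation}
m(r)=m_0\,(rL)^\beta e^{-rL/d},\qquad
m_0=\frac{x_0}{y_0^{1/\rho}(bz_0)^\beta}\exp\Big[\frac{\alpha x_0-bz_0-(k+x_0)\Ein(L)}d\Big].\label{m}
\end{equation}
For $r<1$ we set $m(r)=m(1)$.

\begin{lemma}\label{lem:burst}
Let $a_{12}=1$ and $r\to\infty$. The solution of \eqref{m1}--\eqref{m3} first reaches $x=r^{-10}$ at a time $t_1=O(r^{-1}\log r)$, and $z\le Cr$ on $[0,t_1]$. At time $t_1$,
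\[
y=y_0+o(1),\qquad bz=(L+o(1))\,r,\qquad U=(1+o(1))\,m(r).
\]
\end{lemma}

\begin{pf}
Since $x\le\max(1,x_0)$ and $y\le\max(1,y_0)$, the function $h$ is bounded and $y=y_0+O(t)$. The quantity $J=bz+r\log(1+x/k)-\alpha x$ satisfies
\[
\dot J=(rg-\alpha x)h-dbz .
\]
On $[0,1]$ this gives first $z\le Cr$ and then $|\dot J|\le Cr$. With $\zeta=bz/r$, it follows that
\begin{equation}
\zeta+\log(1+x/k)=L+O(t+1/r).\label{orbit}
\end{equation}
Thus, during a short fixed time interval, $\zeta\le L/2$ implies $x\ge c$ and $\dot\zeta\ge cr\zeta$. Hence $\zeta$ reaches $L/2$ in time $O(r^{-1}\log r)$. Since $\dot\zeta\ge-C\zeta$, it then stays above $L/4$ for a time bounded below, during which $\dot x\le(1-rL/4)x$. This proves the bound on $t_1$, and \eqref{orbit} gives $\zeta(t_1)=L+o(1)$.

To find $U(t_1)$ we use a modification of Volterra's predator--prey integral,
\[
V=J-d\log\xi,\qquad \dot V=(rg-\alpha x)h-d\kappa x=h\,\dot\zeta/\zeta+O(1).
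\]
For large $r$ we have $rg\ge\alpha x$, so $\dot\zeta/\zeta\ge-d$. Therefore
\[
\int_0^{t_1}|\dot\zeta/\zeta|\,\dd t\le\log\frac{\zeta(t_1)}{\zeta(0)}+2dt_1=O(\log r).
\]
By \eqref{orbit}, $h=1-x_0-y_0+(k+x_0)(1-e^{-\zeta})+O(r^{-1}\log r)$ on $[0,t_1]$. Integration yields
\[
V(t_1)-V(0)=(1-x_0-y_0)\log\frac{rL}{bz_0}+(k+x_0)\Ein(L)+o(1).
\]
Finally, $V(t_1)=-d\log U(t_1)+O(r^{-9})$ and $V(0)=bz_0+rL-\alpha x_0-d\log(x_0y_0^{-1/\rho})$. Solving for $U(t_1)$ gives \eqref{m}.
\end{pf}

\section{Impact of effector immune cells activation on tumor extinction}

We first describe the deterministic dynamics. No activation rate eliminates the tumor, but a large one produces an exponentially deep remission.

\begin{theorem}\label{thm:det}
(a) For every $r\ge0$, every positive solution of \eqref{m1}--\eqref{m3} satisfies $\liminf_{t\to\infty}x(t)\ge e^{-C(1+r)}$, where $C$ does not depend on the solution.

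(b) Let $a_{12}=1$, and let $t_*$ be the first time after $t_1$ at which $x=r^{-2}$. As $r\to\infty$,
\[
\min_{0\le t\le t_*}x(t)\sim m(r),\qquad t_*\sim\frac1{\kappa\,m(r)},\qquad\log z(t_*)\sim-\frac d{\kappa\,m(r)}.
\]
\end{theorem}

\begin{pf}
(a) By Lemma~\ref{lem:lyap}, $W$ is bounded along the solution. Since $W\ge d(\log(1/x)-1)$, the density $x$ is bounded away from zero. Hence $W$ decreases at a rate bounded below until $W\le C(1+r)$, and this inequality then persists. The claim follows.

(b) On $[t_1,t_*]$ we have $\dot z/z=-d+O(1/r)$ and $\dot y=\rho y(1-y+O(r^{-2}))$. So $y$ stays in a fixed compact subset of $(0,\infty)$, and $y=1+o(1)$ after time $t_2=t_1+(\log r)/(2d)$. By \eqref{xiU}, $\dot\xi\le\kappa r^{-2}\xi$. Hence $x\le Cr^{-10}$ up to time $t_3=t_1+r$, and $t_3<t_*$.

On $[t_1,t_3]$, Eq.~\eqref{xiU} gives $|\dot U/U|\le Cr^{-8}$, so $U\sim m(r)$. On this interval $x/U=y^{1/\rho}e^{bz/d}\ge1-o(1)$, because $z\ge c\sqrt r$ before $t_2$ and $y=1+o(1)$ afterwards.

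On $[t_3,t_*]$ we have $rz=o(1)$. Hence $x\sim U$ and $\frac{\dd}{\dd t}(1/U)=-\kappa+o(1)$, uniformly. This proves the first two statements. The third follows by integrating $\dot z/z$.
\end{pf}

Part (a) proves, for all $r_3$, the tumor survival observed in \cite{Sardanyes}. Part (b) shows that the effector density becomes doubly exponentially small in $r_3$. It therefore crosses any fixed numerical cut-off, which is consistent with the deterministic extinctions of effector cells recorded in that work.

We now add noise. Fix $\nu\in(0,1)$ and define the events of \textit{clearance} and \textit{escape},
\[
\mathcal C=\{x(T)=0,\ |y(T)-1|<\nu\},\qquad
\mathcal E=\{|x(T)-1|<\nu,\ y(T)<\nu,\ z(T)=0\}.
\]

\begin{theorem}\label{thm:order}
Consider Model A or B with $a_{12}\le1$, and let $r=r(\ep)$. If $r/\Lambda\to0$, then $\PP(x(T)=0)\to0$. If $r/\Lambda\to\infty$, then $\PP(\mathcal C)\to1$.
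\end{theorem}

\begin{pf}
\textit{Weak activation.} Put $\gamma=\delta/90$. We apply Lemma~\ref{lem:trap} to $F=W$ on the whole state space (with $W=\infty$ when $x=0$), taking $a=H=d\gamma\Lambda$ and $R=\ell^{-9\gamma}\le\ep^{-\delta/10}$. On $\{W\le2H\}$ we have $x\ge\ell^{2\gamma}/e\gg\eta$ and $x,y,z,r\le C\Lambda$. This gives all the upper bounds required there. Since $1+r=o(\Lambda)$, the initial value of $W$ is less than $H$, and Lemma~\ref{lem:lyap} gives $f\cdot\nabla W\le-c\ell^{2\gamma}\le-1/R$ for $H\le W\le2H$. So whp $W<2H$, and hence $x>0$, up to time $T$.

\textit{Strong activation.} Write $r=\omega^3\Lambda$, where $\omega\to\infty$. Let $\tau_1$ be the exit time from the box
\[
x_0/2<x<2x_0,\qquad y_0/2<y<2y_0,\qquad z_0/2<z<\omega^2\Lambda .
\]
In this box, $f_3\ge crz$, $v_3\le C\ep^2rz$, $|f_1|+|f_2|\le Cz$ and $v_1+v_2\le C\ep^2z$. Optional stopping applied to $z$ gives
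\[
\EE\int_0^{\tau_1}z\,\dd t\le\frac{\omega^2\Lambda+1}{cr}\le\frac C\omega .
\]
Hence $\tau_1$, and the changes of $x$ and $y$ up to $\tau_1$, tend to zero in probability. Moreover $\G e^{-z/\ep}\le rz(C-c/\ep)e^{-z/\ep}\le0$ in the box, so an exit through $z\le z_0/2$ has probability at most $e^{-z_0/(2\ep)}$. Thus whp $z(\tau_1)\ge\omega^2\Lambda$.

Restart the clock at $\tau_1$ and fix a large $K$. Since $\G x\le x$, the probability that $x$ reaches $K$ by time $2$ is at most $C/K$, with $C$ independent of $K$. Let $\tau_2$ be the first time that $x\ge K$ or $z\le\omega\Lambda$. Before $\tau_2$, and for small $\ep$, we have $\alpha x\le rg/2$, and so
\[
\G\frac1z\le\frac{d-rg/2}{z}+\frac{C\ep^2(1+rg)}{z^2}\le\frac{2d}z,\qquad \G x\le(1-b\omega\Lambda)x .
\]
By the first inequality, $\PP(\tau_2\le1,\ z(\tau_2)\le\omega\Lambda)\le e^{2d}/\omega$. By the second, $\EE[x(1);\tau_2>1]\le C\ell^{b\omega}=o(\ep^3)$. The absorption property now gives $x(2)=0$ with probability at least $1-C/K-o(1)$.

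While $x<K$ and $\varphi(y)<K^3$, Eqs.~\eqref{gen} and \eqref{phiy} give $\G\varphi(y)\le CK^2$ for small $\ep$. So $\varphi(y)<K^3$ up to time $2$, except with probability $C/K$. From then on Lemma~\ref{lem:y} applies with $x=0$. Hence $\liminf\PP(\mathcal C)\ge1-C/K$, and $K$ is arbitrary.
\end{pf}

When $a_{12}=1$, as in \cite{Itik,Sardanyes}, the whole transition can be computed. Let
\begin{equation}
\Psi(s)=\frac{\int_s^\infty e^{-2\kappa u^q/q}\,\dd u}{\int_0^\infty e^{-2\kappa u^q/q}\,\dd u}
=\frac{\Gamma(1/q,\,2\kappa s^q/q)}{\Gamma(1/q)},\label{Psi}
\end{equation}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. The function $\Psi$ is smooth on $[0,\infty)$, decreases from $1$ to $\Psi(\infty)=0$, and solves
\begin{equation}
\kappa s^2\Psi'+\tfrac12s^p\Psi''=0.\label{harm}
\end{equation}
It is the classical absorption probability of the diffusion with drift $\kappa s^2$ and variance $s^p$. For $p=1$ this is a diffusion of the kind found in \cite{Foxall,Bansaye}.

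\begin{theorem}\label{thm:law}
Consider Model A or B with $a_{12}=1$, and let $T$ satisfy \eqref{horizon}. Then
\begin{equation}
\lim_{\ep\to0}\ \sup_{r\ge0}\ \Big|\PP(\mathcal C)-\Psi\Big(\frac{m(r)}\ell\Big)\Big|=0,\label{law}
\end{equation}
and the same holds with $\{x(T)=0\}$ in place of $\mathcal C$. Moreover, for each $u>0$, $\PP(\mathcal C)+\PP(\mathcal E)\to1$ uniformly in $r\ge u\Lambda$.
\end{theorem}

\begin{pf}
By compactness, it is enough to consider sequences $\ep\to0$, $r=r(\ep)$ along which $r/\Lambda$ and $m(r)/\ell$ converge in $[0,\infty]$. Write $m=m(r)$ and $s_*=\lim m/\ell$. By \eqref{m}, $s_*=\infty$ if $r/\Lambda\to0$, and $s_*=0$ if $r/\Lambda\to\infty$. Theorem~\ref{thm:order} settles these two cases.

We may therefore assume that $c\Lambda\le r\le C\Lambda$. Put $\bar m=\max(m,\ell)$, and fix $\gamma\in(0,\delta/90]$ so small that $\bar m=o(\ell^\gamma)$.

\medskip\noindent\textit{Step 1: the burst.}
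Use the coordinates $(x,y,\zeta)$, and take a fixed bounded box in the octant that contains all states within distance $1$ of the deterministic path on $[0,t_1]$. In this box the drift has Lipschitz constant at most $Cr$, and the quadratic variations grow at rate at most $C\ep^2r$. By Doob's inequality, whp the martingale parts, stopped on leaving the box, stay below $\ep^{1/2}$ on $[0,t_1]$. By Gronwall's inequality, the distance to the deterministic path is then at most
\[
C\ep^{1/2}e^{Crt_1}\le C\ep^{1/2}r^C\le\ep^{1/3}.
\]
In particular the box is not left. So whp, at time $t_1$, we have $x\sim r^{-10}$ and the three estimates of Lemma~\ref{lem:burst} hold. We restart the clock at $t_1$ and apply Lemma~\ref{lem:y} from this time.

\medskip\noindent\textit{Step 2: loss of the effector cells.}
Let $S=\Lambda^2$. Let $\tau$ be the first time that $x\ge r^{-9}$, $z\ge r^2$ or $y\notin I$. Before $\tau$ we have $v_2+v_3\le C\ep^2r^2$. Since $\xi$ and $U$ are linear in $x$, Eqs.~\eqref{gen} and \eqref{xiU} give
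\[
\G\xi\le Cr^{-9}\xi,\qquad\G z\le-\tfrac d2z,\qquad|\G U|\le Cr^{-6}U .
\]
Initially $\xi\le Cr^{-10}$ and $z\le Cr$. The first two inequalities and Lemma~\ref{lem:y} therefore give $\PP(\tau\le S)\le C/r+o(1)$. Also
\[
\EE[z(S-1);\tau>S-1]\le Cre^{-d(S-1)/2}=o(\ep^3).
\]
By the absorption property, $z(S)=0$ whp.

Before $\tau$, the quadratic variation of $U$ grows at rate at most $C\ep^2(U^p+r^2U^2)$. Indeed, $\partial_xU=y^{-1/\rho}e^{-bz/d}$ is bounded, and in Model B
\[
v_1(\partial_xU)^2=\tfrac12\ep^2U\,y^{-1/\rho}e^{-bz/d}(1+x+y+bz)\le C\ep^2U .
\]
Stop also when $U\ge2\bar m$. Up to time $S$, the drift of $U$ contributes at most $Cr^{-6}S\bar m=o(\bar m)$. Since $\ep^2\bar m^{p-2}\le\ep^2\ell^{p-2}=\ell$, the martingale part has variance at most $CS(\ell+\ep^2r^2)\bar m^2=o(\bar m^2)$. By Doob's inequality, whp the extra stop does not occur, and $(U(S)-m)/\bar m\to0$ in probability.

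Put $s=\xi/\ell$, and recall that $U=\xi$ when $z=0$. We have shown that
\begin{equation}
s(S)\to s_*\ \text{ in probability},\qquad\text{and whp }\ z(S)=0,\quad s(S)<\ell^{\gamma-1}.\label{entry}
\end{equation}

\medskip\noindent\textit{Step 3: the trough.}
From now on $z=0$. Fix a large $K$ and a small $a>0$. Let $0<s<\ell^{\gamma-1}$ and $|y-1|<a$. Then $x=(1+O(a))\ell s$ and $v_1=(1+O(a))\ell^3s^p$. For a function $\psi(s)$, Eqs.~\eqref{gen} and \eqref{xiU} give
\begin{equation}
\ell^{-1}\G\psi=(1+O(a))\,\kappa s^2\psi'(s)+(1+O(a))\,\tfrac12s^p\,\overline{\psi''}
+O(\ell)\sup_{s/2\le u\le2s}\big(u|\psi'(u)|+u^2|\psi''(u)|\big).\label{red}
\end{equation}
The bar is an average over points within distance $\min(s,\ell)$ of $s$, and the last term comes from the noise in $y$. We take $a$ so small that both factors $1+O(a)$ lie in $[1/2,2]$.

Let $\tau'$ be the first time $t\ge S$ at which $s\notin(0,K)$ or $|y-1|\ge a$. For $\chi(s)=\sqrt s-2\kappa K^{3/2}s^2$ and $0<s<K$, Eq.~\eqref{red} gives
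\[
\ell^{-1}\G\chi\le\kappa s^{3/2}-\tfrac1{16}s^p(2s)^{-3/2}-\kappa K^{3/2}s^p+C_K\ell\le-c_K .
\]
Here $c_K,C_K>0$ do not depend on $a$. Since $\chi$ is bounded on $[0,K+1]$, it follows that
\begin{equation}
\EE(\tau'-S)\le C_K/\ell.\label{time}
\end{equation}
The singularity of $\chi$ at zero causes no difficulty. In Model A we stop at $s=1/n$ and let $n\to\infty$. In Model B the integral remainder in \eqref{gen} converges for the jump to zero.

By \eqref{harm} and \eqref{red}, $|\G\Psi|\le C_K\ell(a+\ell)$ before $\tau'$. With \eqref{entry} and \eqref{time}, this gives
\[
|\EE\Psi(s(\tau'))-\Psi(s_*)|\le C_Ka+o(1).
\]
By \eqref{time} and \eqref{horizon}, $\tau'/T\to0$ in probability. By Lemma~\ref{lem:y}, whp the stop is not caused by $y$. Consequently
\begin{equation}
\begin{aligned}
\PP(s(\tau')=0)&\ge\Psi(s_*)-\Psi(K)-C_Ka-o(1),\\
\PP(s(\tau')\ge K)&\ge1-\Psi(s_*)-C_Ka-o(1).
\end{aligned}\label{split}
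\end{equation}
In the first case $x$ stays at zero, and Lemma~\ref{lem:y} shows that $\mathcal C$ occurs whp.

\medskip\noindent\textit{Step 4: relapse.}
Suppose that $s(\tau')\ge K$. For $\sqrt K<s<\ell^{\gamma-1}$ and $|y-1|<a$, Eq.~\eqref{red} gives
\[
\ell^{-1}\G(1/s)\le-\kappa/2+Cs^{p-3}+C\ell\le-\kappa/4
\]
if $K$ is large. So this region is left after a mean time of at most $C/\ell=o(T)$. It is left through $s\le\sqrt K$ with probability at most $K^{-1/2}$, and through $|y-1|\ge a$ with probability $o(1)$, by Lemma~\ref{lem:y}. Otherwise the process reaches a state with $x$ of order $\ell^\gamma$ and $|y-1|<a$, where $W_0\le2\gamma\Lambda$.

From this state we apply Lemma~\ref{lem:trap} to $F=W_0$ and $D=\{z=0\}$, with $H=2\gamma\Lambda$ and $R=\ell^{-9\gamma}$. As the lower level we take a constant $a'$ so small that $W_0<2a'$ implies $|x-1|<\nu$ and $y<\nu$. On $\{W_0\le2H\}$ we have $x\ge\ell^{4\gamma}/e$ and $x,y\le C\Lambda$, which gives the required upper bounds.

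By \eqref{W0}, $f\cdot\nabla W_0=-(h^2+\kappa xy)$ on $D$. For $x\ge1/4$, the function $h^2+\kappa xy$ vanishes only at $(x,y)=(1,0)$, and it tends to infinity with $x+y$. Together with \eqref{coerc}, this gives $f\cdot\nabla W_0\le-c\min(x,1)\le-1/R$ for $a'\le W_0\le2H$. Since $R^3=o(1/\ell)=o(T)$, the event $\mathcal E$ occurs whp.

\medskip
We now let $\ep\to0$, then $a\to0$, and then $K\to\infty$ in \eqref{split}. This gives $\liminf\PP(\mathcal C)\ge\Psi(s_*)$ and $\liminf\PP(\mathcal E)\ge1-\Psi(s_*)$. The event $\{x(T)=0\}$ contains $\mathcal C$ and is disjoint from $\mathcal E$, so all the claims follow.
\end{pf}

The function $m(r)$ is decreasing for large $r$, and $\Psi(m(r)/\ell)\to0$ uniformly for bounded $r$. Hence the clearance probability is increasing in $r_3$, up to an error that vanishes uniformly. This proves, for small noise, the effect reported in \cite{Sardanyes}. The formula also locates the transition.

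\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:law}, the following hold as $\ep\to0$.

(i) Let
\[
r_c=\frac d{L}\big[\Lambda+\beta\log(d\Lambda)+\log m_0\big].
\]
For $r=r_c+u$, with $u$ a fixed real number, $\PP(\mathcal C)\to\Psi(e^{-Lu/d})$.

(ii) Let $x_0<x_0'$ and $r=u\Lambda$, where $d/\log(1+x_0'/k)<u<d/\log(1+x_0/k)$. Then whp the tumor of initial density $x_0'$ is cleared, and whp the smaller tumor of initial density $x_0$ escapes.

(iii) Let $y_0=1$, and let $x_0$ and $z_0$ be uniform on $(0,0.2]$, as in \cite{Sardanyes}. For $r=u\Lambda$ with $u>0$,
\[
\PP(\mathcal C)\to\max\{0,\ 1-5k(e^{d/u}-1)\}.
\]
\end{corollary}

\begin{pf}
By \eqref{m}, $m(r_c+u)/\ell\to e^{-Lu/d}$, which gives (i). For $r=u\Lambda$, the ratio $m(r)/\ell$ tends to $0$ if $uL>d$ and to $\infty$ if $uL<d$. This gives (ii), and (iii) follows by dominated convergence.
\end{pf}

For the standard parameters $\kappa=3/2$, $d=1/2$ and $k=1$, and the results read
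\begin{align*}
\text{Model A:}\quad&\PP(\mathcal C)=\frac{\Gamma\big(1/3,\ m(r_3)^3/\ep^2\big)}{\Gamma(1/3)}+o(1),&
r_c&\sim\frac{\log(1/\ep)}{3\log(1+x_0)},\\
\text{Model B:}\quad&\PP(\mathcal C)=\operatorname{erfc}\Big(\tfrac12\sqrt{3N}\,m(r_3)\Big)+o(1),&
r_c&\sim\frac{\log N}{4\log(1+x_0)}.
\end{align*}

\section{Discussion}

We have obtained the small-noise limit of the tumor clearance probability in the Itik--Banks model, uniformly in the activation rate. The evidence in \cite{Sardanyes} consisted of simulations for two parameter sets and a bounded range of $r_3$, and its robustness to the other parameters was left open. Theorem~\ref{thm:order} shows that the effect occurs throughout the range $a_{12}\le1$, $a_{21}>r_2$, both for additive noise and for actual births and deaths of cells. For $a_{12}=1$, Theorem~\ref{thm:law} gives the threshold, the width of the transition and its profile.

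The proof also identifies the mechanism. At any fixed $r_3$, chaotic or not, the tumor survives weak noise for almost exponentially long times. Near the threshold, a single burst of effector cells lowers the tumor density to about $m(r_3)$, and the effector cells then die out. The remaining tumor cells are nearly neutral competitors of the healthy tissue, and they either disappear by chance or take over. In Model B the decisive number of remaining cells is of order $\sqrt N$. The rule that declares a population extinct when its deterministic size falls below one cell would therefore overestimate the threshold by a factor of two, asymptotically.

Two consequences bear on therapy, within the assumptions of the model. First, the leading term of $r_c$ is proportional to the death rate $d_3$ of the effector cells. It does not involve their killing rate $a_{13}$ or their initial density. Second, it decreases with the initial tumor density, because a larger tumor provokes a larger burst. This qualifies the suggestion in \cite{Sardanyes} that activation should work best at early stages. Among tumors that occupy a fixed positive fraction of the same tissue, Corollary~\ref{cor}(ii) gives the opposite order. The phenomenon resembles the ``sneaking through'' of small tumors in the deterministic model of \cite{Kuznetsov}.

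Our results are asymptotic, and we give no error bound at a specified noise level. Since $r_c$ grows only logarithmically, the convergence may be slow. The initial densities are fixed, so tumors that start from a few cells are not covered. For $a_{12}<1$ we have found the order of the threshold but not its constant. In that case the tumor regrows exponentially from the trough, the effector cells may survive it, and later bursts may matter. Finally, the model has no influx of effector cells and no spatial structure, and either could change the outcome after the first burst.

\end{document}
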